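\documentclass[11pt]{article}
\usepackage{amsfonts,latexsym,amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\avint}{-\!\!\!\!\!\!\int}
\def\pf{\noindent{\bf Proof.\quad}}
\def\endpf{\hfill$\Box$\medskip}

\begin{document}
\title{Convexity, uniqueness and regularity for the heat flow of biharmonic maps into negatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every closed negatively curved manifold has a smooth isometric embedding for which the Hessian energy is convex along geodesic homotopies, in all domain dimensions $n$. Any embedding with this property has constant normal curvature. For these targets we prove a theorem of Eells--Sampson--Hartman type for the heat flow of extrinsic biharmonic maps, with no smallness assumption. Every datum of finite energy has exactly one global weak solution. It is smooth in the interior if $n\le 8$, it is smooth off a closed set of zero $n$-dimensional parabolic measure if $n\ge 9$, and it converges as $t\to\infty$. We also prove that all weakly biharmonic maps into these targets are smooth, in every dimension.
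\end{abstract}

\section{Introduction}

For $n\ge4$, let $\Omega\subset\R^n$ be a bounded, smooth, simply connected domain with connected boundary. Let $(N,h)$ be a closed connected Riemannian manifold, isometrically embedded in $\R^L$, with second fundamental form $A$ and tangential projection $P(y):\R^L\to T_yN$. Extrinsic biharmonic maps are the critical points of the Hessian energy
$$E(u)=\int_\Omega|\Delta u|^2,\qquad u\in W^{2,2}(\Omega,N).$$
For $u_0\in W^{2,2}(\Omega,N)$, set $\CC(u_0)=\{u\in W^{2,2}(\Omega,N):\ u-u_0\in W^{2,2}_0\}$. The heat flow of biharmonic maps is the problem
\begin{equation}\label{flow}
\partial_tu+\Delta^2u\perp T_uN,\qquad u(t)\in\CC(u_0),\qquad u(0)=u_0 .
\end{equation}
As in \cite{HHW}, a weak solution on $[0,T]$ is only required to have $\partial_tu,\nabla^2u\in L^2(\Omega\times[0,T])$ and to satisfy
\begin{equation}\label{weak}
\int_\Omega \partial_tu\cdot\xi+\Delta u\cdot\Delta(P(u)\xi)=0\quad\hbox{for a.e. }t\hbox{ and all }\xi\in C_0^\infty(\Omega,\R^L).
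\end{equation}
No energy inequality is assumed.

The model for such a flow is the heat flow of harmonic maps. For nonpositively curved targets it is smooth and converges, by Eells--Sampson \cite{ES} and Hartman \cite{Har}, and the Dirichlet energy is convex along geodesic homotopies (see Schoen \cite{Sch}). For general targets, Chen--Struwe \cite{CS} found partially regular solutions.

Much less is known in the fourth order case. Biharmonic maps are smooth when $n=4$, and stationary ones are partially regular when $n\ge5$, by Chang--Wang--Yang \cite{CWY} and Wang \cite{W1}; see Scheven \cite{Sc} for minimizers. In the critical dimension $n=4$, the flow was studied by Lamm \cite{La1}, Gastel \cite{Ga}, Wang \cite{W2} and Rupflin \cite{Ru}, and Liu--Yin \cite{LY} showed that it can blow up. Lamm \cite{La2} proved an Eells--Sampson theorem for the {\it intrinsic} flow when $n\le4$. For $n\ge5$, Moser \cite{Mo} constructed weak solutions if $n\le 8$, and Wang \cite{W3} treated data that are small in BMO. Hineman--Huang--Wang \cite{HHW} obtained regularity, uniqueness, convexity and a unique limit at $t=\infty$ for solutions into spheres with small renormalized energy, and they obtained regularity and uniqueness under a Serrin condition. Laurain--Lin \cite{LL} proved convexity of the intrinsic energy, again for small energy.

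In this paper we obtain all four of these properties without any smallness. The starting point is that $E$ depends on the embedding of $N$, and that this freedom can be used. Following O'Neill \cite{ON}, we call an isometric embedding {\it $K$-isotropic} if
$$|A(v,v)|=K|v|^2\quad\hbox{for all }v\in TN,$$
that is, if all geodesics of $N$ have curvature $K$ in $\R^L$.

\medskip
\noindent{\bf Notations}: From now on $\dim N\ge2$ and $N$ has negative sectional curvature. A dilation of $\R^L$ preserves (\ref{flow}), so we assume that the curvature is at most $-1$. Let $X$ be the universal cover of $N$, with distance $d$. For $p,p'\in X$, let $s\mapsto\Gamma(p,p',s)=\exp_p(s\log_pp')$ be the geodesic from $p$ to $p'$. Tangent vectors of $X$ are viewed as vectors in $\R^L$.

A $W^{1,2}$ map from a simply connected domain into $N$ has a $W^{1,2}$ lift to $X$, unique up to a deck transformation \cite{BC}. We use the same letter for a map and its lift. After fixing a lift of $u_0$, we lift each $u\in\CC(u_0)$, and each weak solution, so that it agrees with $u_0$ on the boundary and at $t=0$. To see that this is possible, extend $u$ by a reflection of $u_0$ to a collar of $\partial\Omega$, and by $u_0$ to negative times, before lifting.

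We write $Q_r(z)=B_r(x)\times(t-r^4,t+r^4)$ for $z=(x,t)$, and $\mathcal P^n$ for the $n$-dimensional Hausdorff measure of the distance $|x-y|+|t-s|^{1/4}$. Finally, $q=4$ if $n\le8$, and $q=2$ if $n\ge9$.

\medskip
Our first theorem is about convexity.

\begin{theorem}\label{T1}
There is $K_0=K_0(N,h)$, independent of $n$, with the following properties.\\
(i) For every $K\ge K_0$, $(N,h)$ has a smooth $K$-isotropic isometric embedding into some $\R^L$.\\
(ii) For any such embedding there is $c=c(N,\Omega)>0$ such that, for all $u,v\in\CC(u_0)$ and $0\le s\le1$, the map $\Gamma(u,v,s)$ lies in $\CC(u_0)$ and
\begin{equation}\label{conv}
E(\Gamma(u,v,s))\le(1-s)E(u)+sE(v)-c\,s(1-s)\|d(u,v)\|_{L^q(\Omega)}^2 .
\end{equation}
(iii) Conversely, suppose that for some isometric embedding of $N$ the function $s\mapsto E(\exp_u(sV))$ is convex for all smooth $u$ and all smooth compactly supported sections $V$ of $u^*TN$. Then this embedding is $K$-isotropic for some $K$.
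\end{theorem}

In the remaining statements, $N$ is embedded $K$-isotropically with $K\ge K_0$.

\begin{theorem}\label{T2}
For every $n\ge4$ and $u_0\in W^{2,2}(\Omega,N)$, the problem (\ref{flow}) has a global weak solution $u$. Any weak solution on any interval $[0,T]$ coincides with $u$. Moreover,
\begin{equation}\label{bounds}
E(u(t))+2\int_0^t\!\!\int_\Omega|\partial_tu|^2=E(u_0),\qquad
\|\partial_tu\|^2_{L^\infty(t,\infty;L^2)}+\|\partial_tu\|^2_{L^2(t,\infty;L^q)}\le \frac{CE(u_0)}t .
\end{equation}
\end{theorem}

\begin{theorem}\label{T3}
If $n\le8$, then $u\in C^\infty(\Omega\times(0,\infty),N)$. If $n\ge9$, then $u$ is smooth outside a relatively closed set $\Sigma\subset\Omega\times(0,\infty)$ with $\mathcal P^n(\Sigma)=0$.
\end{theorem}

For the elliptic problem there is no restriction on the dimension, and stationarity is not assumed.

\begin{theorem}\label{T4}
For every $n\ge4$, every weakly biharmonic map in $W^{2,2}(\Omega,N)$ is smooth in $\Omega$. Each class $\CC(u_0)$ contains exactly one such map $u_\infty$, and $u_\infty$ minimizes $E$ in $\CC(u_0)$.
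\end{theorem}

\begin{corollary}\label{C5}
For every $n\ge4$, $u(t)\to u_\infty$ in $W^{2,2}(\Omega)$ as $t\to\infty$, and the convergence is exponential in $L^2(\Omega)$. For each $\Omega'\subset\subset\Omega$, $u$ is smooth on $\Omega'\times(T,\infty)$ for some $T$, and $u(t)\to u_\infty$ in $C^m(\Omega')$ for all $m$.
\end{corollary}

\begin{remark}{\rm
(i) The energy is supercritical for $n\ge5$. As far as we know, Theorems \ref{T2} and \ref{T3} are the first uniqueness and space-time regularity results for (\ref{flow}) in these dimensions that allow arbitrary data and curved targets and impose no a priori condition on the solution.\\
(ii) The hypothesis on the embedding is a real restriction, although by Theorem \ref{T1}(iii) isotropy is forced by convexity. We do not prove partial regularity for general targets. We do not know whether $\Sigma$ can be nonempty for $n\ge9$, and we do not discuss regularity at $\partial\Omega$.\\
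(iii) Gromov (\cite[3.1.5]{Gr1}, \cite{Gr2}) constructed isometric immersions of class $C^2$ with prescribed normal curvature. We need smooth ones, and we obtain them in \S6 by Nash's method \cite{Na}.}
\end{remark}

The main new step is the second variation estimate in Lemma \ref{L1}. The second variation of the squared tension field contains terms that are linear in the tension field and have no sign. We integrate the dangerous ones by parts, and then use a Weitzenb\"ock formula for the form $V\wedge du$. What remains is absorbed by the quartic energy that the isotropic embedding contributes.

The paper is organized as follows. We prove parts (ii) and (iii) of Theorem \ref{T1} in \S2, and Theorem \ref{T2} in \S3. An $\epsilon$-regularity theorem is proved in \S4. Theorems \ref{T3}, \ref{T4} and Corollary \ref{C5} are proved in \S5. The Appendix contains the proof of Theorem \ref{T1}(i).

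\section{Convexity of the Hessian energy}

In this section $M$ is either $\Omega$ or the round sphere $\mathbb S^{n-1}$, and $E(u)=\int_M|\Delta u|^2$. We write $D$ for covariant derivatives, and our sign convention is $\langle R(a,b)b,a\rangle\le-|a\wedge b|^2$. In an orthonormal frame of $M$ put $u_i=du(e_i)$, $V_i=D_iV$ and $\tau=D_iu_i$. Repeated indices are summed.

Polarizing $|A(v,v)|^2=K^2|v|^4$ and using the Gauss equation, we find
$$3\langle A(a,a),A(b,b)\rangle=K^2\big(|a|^2|b|^2+2\langle a,b\rangle^2\big)+2\langle R(a,b)b,a\rangle.$$
Since $\Delta u=\tau+A(u_i,u_i)$, this gives
\begin{equation}\label{density}
|\Delta u|^2=|\tau|^2+K^2W+\tfrac23\rho,\qquad
W=\tfrac13\big((\mathrm{tr}\,G)^2+2|G|^2\big),\quad \rho=\langle R(u_i,u_j)u_j,u_i\rangle,
\end{equation}
where $G_{ij}=\langle u_i,u_j\rangle$. In particular, for $K_0$ large,
\begin{equation}\label{quartic}
|du|^4\le|\Delta u|^2\quad\hbox{pointwise}.
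\end{equation}

\begin{lemma}\label{L1}
If $K\ge K_0$, $u:M\to N$ is smooth, and $V$ is a smooth compactly supported section of $u^*TN$, then
$$\frac{d^2}{ds^2}\Big|_{s=0}E(\exp_u(sV))\ge c\int_M|D^2V|^2 .$$
\end{lemma}

\pf In this proof, constants depend only on $(N,h)$, and not on $K$ or $n$. Set
$$\omega=V\wedge du,\qquad a^2=|DV|^2+|\omega|^2,\qquad JV=D_iV_i+R(V,u_i)u_i,$$
$$\mathcal A=\int_M|JV|^2+|V\wedge\tau|^2,\qquad \mathcal G=\int_M|du|^2a^2 .$$
Splitting each $u_i$ into its parts parallel and orthogonal to $V$, we see that
\begin{equation}\label{wedge}
|V|\Big(\sum_{i,j}|u_i\wedge u_j|^2\Big)^{1/2}\lesssim|du||\omega| .
\end{equation}

\noindent{\it Claim} 1. $\displaystyle\int_M|V\wedge Ddu|^2+|D^2V|^2\lesssim\mathcal A+\mathcal G$.

The bundles $u^*TN$ and $\Lambda^2u^*TN$ have curvature $O(|du|^2)$, and $M$ has nonnegative Ricci curvature. So for a compactly supported $1$-form $\alpha$ with values in either bundle, the Weitzenb\"ock formula gives
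$$\int|D\alpha|^2\le\int|d_D\alpha|^2+|d_D^*\alpha|^2+C|du|^2|\alpha|^2 .$$
First take $\alpha=\omega$. Since $Ddu$ is symmetric, $|d_D\omega|\lesssim|du||DV|$. Also $|d_D^*\omega|\le|V\wedge\tau|+|du||DV|$ and $|V\wedge Ddu|\le|D\omega|+|du||DV|$. Next take $\alpha=DV$. The components of $d_D\alpha$ are $R(u_i,u_j)V$, so $|d_D\alpha|\lesssim|du||\omega|$ by (\ref{wedge}). Also $|d_D^*\alpha|\le|JV|+C|du||\omega|$. The claim follows.

\medskip
\noindent{\it Claim} 2. $\displaystyle\frac{d^2}{ds^2}\int_M|\tau|^2\ge\mathcal A-C\mathcal G$.

Along $\exp_u(sV)$ we have $D_sV=0$, $D_su_i=V_i$ and $D_sV_i=R(V,u_i)V$. Hence $D_s\tau=JV$. Differentiating again and using the first Bianchi identity (compare Jiang \cite{Ji}), we get
$$D_s^2\tau=R(V,\tau)V+Z,\qquad Z=4R(V,u_i)V_i+(D_VR)(V,u_i)u_i+(D_{u_i}R)(V,u_i)V .$$
Since $\langle R(V,\tau)V,\tau\rangle\ge|V\wedge\tau|^2$, it follows that
\begin{equation}\label{sv}
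\frac12\frac{d^2}{ds^2}\int|\tau|^2\ge\mathcal A+\int\langle Z,\tau\rangle .
\end{equation}
We have $Z=0$ where $V=0$. Elsewhere put $\nu=V/|V|$, $b_i=u_i-\langle u_i,\nu\rangle\nu$ and $\tau^\perp=\tau-\langle\tau,\nu\rangle\nu$. Then $|V||b|=|\omega|$ and $|V||\tau^\perp|=|V\wedge\tau|$. As $|Z|\lesssim|V||du|a$, we have
$$|\langle Z,\tau^\perp\rangle|\lesssim|V\wedge\tau||du|a .$$
The rest of $\langle Z,\tau\rangle$ equals $\langle\tau,V\rangle H$, where
$$H=4\langle R(\nu,b_i)V_i,\nu\rangle+|V|\langle(D_\nu R)(\nu,b_i)b_i,\nu\rangle .$$
Using $|V||D\nu|\le|DV|$ and $|V||Db|\lesssim|V\wedge Ddu|+|du||DV|$, we obtain
$$|H|\lesssim|du|a,\qquad |V||\nabla H|\lesssim|du|a^2+a\big(|V\wedge Ddu|+|D^2V|\big).$$
In particular, the vector field $\langle u_j,V\rangle H\,e_j$, extended by zero where $V=0$, is Lipschitz and has compact support. Integrating its divergence gives
$$\Big|\int\langle\tau,V\rangle H\Big|=\Big|\int\langle u_j,V_j\rangle H+\langle u_j,V\rangle\nabla_jH\Big|
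\lesssim\mathcal G+\mathcal G^{1/2}(\mathcal A+\mathcal G)^{1/2},$$
by Claim 1. Thus $|\int\langle Z,\tau\rangle|\le\frac12\mathcal A+C\mathcal G$, and Claim 2 follows from (\ref{sv}).

\medskip
It remains to treat the other two terms of (\ref{density}). Primes denote derivatives in $s$. The matrix
$$G_{ij}''=2\langle V_i,V_j\rangle-2\langle R(u_i,V)V,u_j\rangle$$
is positive semidefinite and has trace at least $2a^2$. Hence
$$W''\ge\tfrac23\,\mathrm{tr}\,G\ \mathrm{tr}\,G''\ge\tfrac43|du|^2a^2.$$
The term $\rho$ is a quadratic form in $\sigma_{ij}=u_i\wedge u_j$ with coefficients $R$. We have $|D_s\sigma|\lesssim|du||DV|$ and $|D_s^2\sigma|\lesssim|DV|^2+|du||V||\omega|$. So (\ref{wedge}) gives
$$|\rho''|\lesssim|V|^2|\sigma|^2+|V||\sigma||D_s\sigma|+|D_s\sigma|^2+|\sigma||D_s^2\sigma|\lesssim|du|^2a^2 .$$
Altogether $E''\ge\mathcal A+(\frac43K^2-C)\mathcal G\ge\mathcal A+\mathcal G$ if $K_0$ is large. Claim 1 completes the proof.
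\endpf

From now on the embedding is fixed, and constants may depend on it and on $n$. Lifts of Sobolev maps need not be bounded, so we need estimates for $\Gamma$ that are uniform in the distance.

\begin{lemma}\label{L2}
Let $u,v\in W^{2,2}(M,N)$ and $\delta=d(u,v)$.\\
(i) If $\phi$ is smooth, $0\le\phi\le1$, and $w=\Gamma(u,v,\phi)$, then for $\mathcal D=\Delta$ or $\nabla^2$,
\begin{equation}\label{glue}
|\mathcal Dw|\lesssim|\mathcal Du|+|\mathcal Dv|+|\nabla u|^2+|\nabla v|^2+\delta|\mathcal D\phi|+\delta^2|\nabla\phi|^2+|\nabla\phi||\nabla(u-v)| .
\end{equation}
(ii) Fix a smooth function $T$ with $0\le T(s)\le\min\{s,2\}$, $T(s)=s$ for $s\le1$, and $T(s)=2$ for $s\ge3$. For $k\ge1$ put
$$V^k=\frac{kT(\delta/k)}{\delta}\log_uv,\qquad v^k=\exp_uV^k.$$
Then $V^k\in W^{2,2}\cap L^\infty$, and $v^k\to v$ in $W^{2,2}$ as $k\to\infty$.\\
(iii) Smooth maps are dense in $W^{2,2}(M,N)$.
\end{lemma}

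\pf We claim that, uniformly in $s\in[0,1]$ and $\delta=d(p,p')$:
\begin{itemize}
\item[(a)] the first and second covariant derivatives of $\Gamma$ in $(p,p')$ are bounded;
\item[(b)] each Jacobi field $I$ along $\Gamma(p,p',\cdot)$ satisfies $|D_sI|\lesssim|I(1)-I(0)|+\delta(|I(0)|+|I(1)|)$;
\item[(c)] the Hessian of $d$ on $X\times X$ is bounded where $\delta\ge1$.
\end{itemize}
For $\delta\le1$, (a) and (b) follow from smoothness and the compactness of $N$.

Let $\delta\ge1$. Parametrize the geodesic $\gamma$ by arclength $\sigma\in[0,\delta]$, and put $m(\sigma)=e^{-\sigma}+e^{\sigma-\delta}$. Let $I$ be a Jacobi field with end values of norm at most $1$. Its tangential part is affine, and $|I^\perp|''\ge|I^\perp|$. By comparison and the Jacobi equation,
$$|I|+|I'|\lesssim1,\qquad |I^\perp|+|(I^\perp)'|\lesssim m.$$
This proves (b) and the first half of (a). It also proves (c), since the Hessian of $d$ is $\langle(I^\perp)',I^\perp\rangle|_0^\delta$.

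A second covariant derivative $Y$ of $\Gamma$ in $(p,p')$ vanishes at both ends. Differentiating the Jacobi equation shows that $Y''+R(Y,\gamma')\gamma'=F$, where $F$ is bilinear in two Jacobi fields and their first derivatives. By the symmetries of $R$, every term of $F$ contains a normal component of one of them. Hence $|F|\lesssim m$. Now $|Y^\perp|''\ge|Y^\perp|-|F|$ bounds $Y^\perp$. The tangential part of $Y$ is at most $C\int_0^\delta\min\{\sigma,\delta-\sigma\}\,m\,d\sigma\le C$. This proves (a).

Since $|\partial_s\Gamma|=\delta$ and $D_s\partial_s\Gamma=0$, (i) follows from (a), (b) and the chain rule, applied on almost every coordinate line.

The same computation applies to $\phi=kT(\delta/k)/\delta$. This function equals $1$ where $\delta\le k$, and by (c) it satisfies
$$\delta|\nabla\phi|\lesssim|\nabla u|+|\nabla v|,\qquad \delta|\nabla^2\phi|\lesssim|\nabla^2u|+|\nabla^2v|+|\nabla u|^2+|\nabla v|^2.$$
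So $|\nabla^2v^k|$ is bounded by a fixed $L^2$ function, by (\ref{quartic}). Since $v^k=v$ where $\delta\le k$, we get $v^k\to v$ in $W^{2,2}$. Also $V^k=\log_uv^k$ and $|V^k|\le2k$, so $V^k\in W^{2,2}\cap L^\infty$. This proves (ii).

For (iii), apply (ii) with $u$ equal to a constant $p$. Then $v^k$ has a bounded lift, which can be mollified in the chart $\log_p$.
\endpf

For $f\in L^2(\Omega,\R^L)$, we call $u\in W^{2,2}(\Omega,N)$ {\it $f$-biharmonic} if
$$\int_\Omega\Delta u\cdot\Delta V=\int_\Omega f\cdot V\quad\hbox{for all sections }V\in W^{2,2}_0\cap L^\infty\hbox{ of }u^*TN.$$
It is enough to test with $V=P(u)\xi$ for $\xi\in C_0^\infty$. Indeed, every function in $W^{2,2}_0\cap L^\infty$ is a limit in $W^{2,2}\cap W^{1,4}$ of uniformly bounded functions in $C_0^\infty$. Thus (\ref{weak}) says that $u(t)$ is $(-\partial_tu)$-biharmonic for a.e. $t$.

\begin{proposition}\label{P3}
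If $u$ is $f$-biharmonic, then
\begin{equation}\label{sub}
E(v)\ge E(u)+2\int_\Omega f\cdot\log_uv+c\|d(u,v)\|_{L^q}^2\qquad\hbox{for all }v\in\CC(u).
\end{equation}
Conversely, if (\ref{sub}) holds with $c=0$, then $u$ is $f$-biharmonic.
\end{proposition}

\noindent{\bf Proof of Proposition \ref{P3} and Theorem \ref{T1}(ii)}. For compactly supported $V$, the inequalities of Kato and Sobolev, used twice, give $\|V\|_{L^q}\lesssim\|D^2V\|_{L^2}$. Apply Lemma \ref{L1} at each value of $s$. For smooth $u$ and $V$ we find, after renaming $c$, that
\begin{equation}\label{bdd}
s\mapsto E(\exp_u(sV))-cs^2\|V\|_{L^q}^2\quad\hbox{is convex}.
\end{equation}
This extends to all $u\in W^{2,2}(\Omega,N)$ and all sections $V\in W^{2,2}_0\cap L^\infty$. To see this, approximate $u$ by smooth maps $u_j$, using Lemma \ref{L2}(iii), and approximate $V$ by $P(u_j)\xi_j$ with $\xi_j\in C_0^\infty$ uniformly bounded. The function $E(\exp_u(sV))$ is smooth in $s$, and its derivative at $0$ is $2\int\Delta u\cdot\Delta V$.

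For $v\in\CC(u)$, the fields $V^k$ of Lemma \ref{L2} lie in $W_0^{2,2}\cap L^\infty$. So (\ref{bdd}) gives (\ref{conv}) and (\ref{sub}) with $v^k$ in place of $v$. Let $k\to\infty$. Then $E(v^k)\to E(v)$ and $V^k\to\log_uv$ in $L^4$. The maps $\exp_u(sV^k)$ converge to $\Gamma(u,v,s)$ a.e. and weakly in $W^{2,2}$. This proves both inequalities.

For the converse, take $v=\exp_u(sV)$ and let $s\to0^\pm$.
\endpf

\noindent{\bf Proof of Theorem \ref{T1}(iii)}. Let $\gamma$ be a closed geodesic of unit speed, and put $\kappa=|A(\gamma',\gamma')|^2$. For a real function $\theta$,
$$E(\gamma\circ\theta)=\int|\Delta\theta|^2+\kappa(\theta)|\nabla\theta|^4.$$
Take $\theta=\lambda x_1+s\chi(x)b(\lambda x_1)$, where $\chi\in C_0^\infty(\Omega)$ is nonzero and $b$ has the period of $\gamma$. Divide the second derivative at $s=0$ by $\lambda^4$ and let $\lambda\to\infty$. Integrating over one period, we obtain
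$$0\le\int2(b'')^2+\kappa''b^2+8\kappa'bb'+12\kappa(b')^2=\int2(b'')^2-3\kappa''b^2+12\kappa(b')^2 .$$
The choice $b=1+\epsilon\kappa''$ gives $0\le-6\epsilon\int(\kappa'')^2+O(\epsilon^2)$. Hence $\kappa$ is constant.

The geodesic flow of $N$ has dense closed orbits and is topologically transitive \cite{Ano}. By the first fact, $|A(v,v)|$ is invariant under this flow. By the second, it is constant on the unit tangent bundle.
\endpf

\section{Existence and uniqueness of the heat flow}

This section contains the proof of Theorem \ref{T2}. We use the following result of Mayer \cite{Ma}, in the form of \cite[Theorems 4.0.4 and 2.4.15]{AGS}. Let $F\ge0$ be a lower semicontinuous, geodesically convex functional on a complete CAT(0) space, and let $F(u_0)<\infty$. Then there is an absolutely continuous curve $u(t)$ with $u(0)=u_0$ such that, for every $v$,
\begin{equation}\label{evi}
\frac12\frac d{dt}\mathrm{dist}^2(u(t),v)+F(u(t))\le F(v)\quad\hbox{for a.e. }t.
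\end{equation}
Moreover, $F(u(t))+\int_0^t|\dot u|^2=F(u_0)$, where $|\dot u|$ is the metric speed.

\medskip
\noindent{\bf Proof of Theorem \ref{T2}}. The space $L^2(\Omega,X)$, with $\mathrm{dist}(u,v)=\|d(u,v)\|_{L^2}$, is a complete CAT(0) space. Let $F=E/2$ on $\CC(u_0)$ and $F=+\infty$ elsewhere. This functional is lower semicontinuous, and it is convex by (\ref{conv}). Let $u$ be the curve above. Then $|\dot u|=\|\partial_tu\|_{L^2}$, which gives the energy identity in (\ref{bounds}).

The first term of (\ref{evi}) equals $-\int\partial_tu\cdot\log_uv$. Using a countable dense set of maps $v$, we conclude that for a.e. $t$ the map $u(t)$ satisfies (\ref{sub}) with $f=-\partial_tu$ and $c=0$. By Proposition \ref{P3}, $u$ is a weak solution.

Now let $u^1,u^2$ be any two weak solutions with the same boundary values, and put $\delta=d(u^1,u^2)$. For a.e. $t$, apply (\ref{sub}) to the pairs $(u^1,u^2)$ and $(u^2,u^1)$ and add. The energies cancel, and we are left with
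\begin{equation}\label{contr}
\frac d{dt}\int_\Omega\delta^2+2c\|\delta\|_{L^q}^2\le0 .
\end{equation}
This proves uniqueness.

Next apply (\ref{contr}) to $\delta_\epsilon=d(u(\cdot+\epsilon),u)$. It gives
$$\int_\Omega\delta_\epsilon^2(t)+2c\int_t^\infty\|\delta_\epsilon\|_{L^q}^2\le\frac Ct\int_0^t\!\!\int_\Omega\delta_\epsilon^2\le\frac{C\epsilon^2E(u_0)}{t}.$$
Divide by $\epsilon^2$ and let $\epsilon\to0$ to complete the proof of (\ref{bounds}).
\endpf

We will need to know that {\it every} time slice solves an elliptic equation. Fix $t>0$, and choose $t_j\to t$ such that $u(t_j)$ is $f_j$-biharmonic with $\|f_j\|_{L^2}^2\le CE(u_0)/t$. Along a subsequence, $f_j\rightharpoonup f$ in $L^2$. Also $\log_{u(t_j)}v\to\log_{u(t)}v$ in $L^2$, and $E$ is lower semicontinuous. So (\ref{sub}) with $c=0$ passes to the limit, and
\begin{equation}\label{slice}
u(t)\hbox{ is $f$-biharmonic for some $f$ with }\|f\|_{L^2}^2\le CE(u_0)/t,\quad\hbox{for every }t>0.
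\end{equation}

\section{$\epsilon$-regularity}

For a weak solution of the equation (\ref{weak}) on $Q_r(z)$, define
$$\Phi(z,r)=\inf_{p\in X}\ \avint_{Q_r(z)}d(u,p)^2+d(u,p)^4 .$$

\begin{proposition}\label{P4}
There is $\epsilon_0>0$ such that if $\Phi(z,r)<\epsilon_0$, then $u$ is smooth in $Q_{r/4}(z)$, and $|\nabla^mu|\le C_mr^{-m}$ there for all $m\ge1$.
\end{proposition}

\pf By scaling we may take $z=0$ and $r=1$. For $p\in X$ write $\delta=d(u,p)$.

\medskip
\noindent{\it Claim} 1. $\displaystyle\sup_{|t|<1/16}\int_{B_{1/2}}\delta^2+\int_{Q_{1/2}}|\Delta u|^2\lesssim\int_{Q_1}\delta^2+\delta^4$.

Let $\frac12\le r_1<r_2\le1$. Let $\phi$ be a cut-off function that equals $1$ on $B_{r_1}$ and is supported in $B_{(r_1+r_2)/2}$. For a.e. $t$, apply (\ref{sub}) on $B_{r_2}$ with $v=\Gamma(u,p,\phi)$ and $f=-\partial_tu$. Here $v=p$ on $B_{r_1}$, and $2f\cdot\log_uv=\phi\,\partial_t\delta^2$. By (\ref{glue}) and (\ref{quartic}),
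$$\frac d{dt}\int\phi\delta^2+\int_{B_{r_1}}|\Delta u|^2\lesssim\int_{B_{r_2}\setminus B_{r_1}}|\Delta u|^2+\int|\nabla\phi|^2|\nabla u|^2+(r_2-r_1)^{-4}\int_{B_{r_2}}\delta^2+\delta^4 .$$
Since $|u-p|\le\delta$, an integration by parts gives, for any $\eta>0$,
$$\int|\nabla\phi|^2|\nabla u|^2\le\eta\int_{B_{r_2}}|\Delta u|^2+C_\eta(r_2-r_1)^{-4}\int_{B_{r_2}}\delta^2.$$
Multiply by a function of $t$ that increases from $0$ at $-r_2^4$ to $1$ at $-r_1^4$, and integrate. With $Y(s)=\int_{Q_s}|\Delta u|^2$, we obtain
$$\sup_{|t|<r_1^4}\int_{B_{r_1}}\delta^2+Y(r_1)\le C\big(Y(r_2)-Y(r_1)\big)+\tfrac12Y(r_2)+C(r_2-r_1)^{-4}\int_{Q_1}\delta^2+\delta^4 .$$
Adding $CY(r_1)$ to both sides fills the hole. The usual iteration \cite[Ch.~V, Lemma 3.1]{Gi} then bounds $Y(3/4)$. One more use of the last inequality proves the claim.

\medskip
\noindent{\it Claim} 2. There are $\theta\in(0,\frac18)$ and $\epsilon_1>0$ such that $\Phi(0,1)<\epsilon_1$ implies $\Phi(0,\theta)\le\theta\,\Phi(0,1)$.

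Suppose that this fails, for a value of $\theta$ to be fixed below, for solutions $u_j$ with $\Phi(0,1)=\epsilon_j^2\to0$. Choose $p_j$ so that the average in the definition of $\Phi(0,1)$ is at most $2\epsilon_j^2$, and put $\delta_j=d(u_j,p_j)$. Since $|\nabla\delta_j|^4\le|\Delta u_j|^2$, Claim 1 and the Gagliardo--Nirenberg inequality give
$$\int_{Q_{1/2}}\delta_j^{4+8/n}\lesssim\Big(\int_{Q_{1/2}}|\nabla\delta_j|^4+\delta_j^4\Big)\Big(\sup_t\int_{B_{1/2}}\delta_j^2\Big)^{4/n}\lesssim\epsilon_j^{2+8/n}.$$
Interpolating with $\int\delta_j^2\lesssim\epsilon_j^2$, we get
\begin{equation}\label{small4}
\int_{Q_{1/2}}\delta_j^4=o(\epsilon_j^2).
\end{equation}
By Claim 1, the maps $w_j=(u_j-p_j)/\epsilon_j$, with values in $\R^L$, are bounded in $L^2_tW^{2,2}_x(Q_{1/4})$. Expanding (\ref{weak}), we have
$$\Big|\int\partial_tw_j\cdot\xi+\Delta w_j\cdot\Delta\xi\Big|\lesssim\epsilon_j^{-1}\|\xi\|_{C^2}\int_{B_{1/4}}|\Delta u_j|^2+|\nabla u_j|^2\qquad\hbox{for }\xi\in C_0^\infty(B_{1/4}).$$
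The time integral of the right side is $O(\epsilon_j)\|\xi\|_{C^2}$. By the Aubin--Lions--Simon lemma, a subsequence of $w_j$ converges in $L^2(Q_{1/4})$ to a solution $w$ of $\partial_tw+\Delta^2w=0$ with $\|w\|_{L^2}\le C$. Hence $|w|\le C$ and $|w-w(0)|\le C\theta$ on $Q_\theta$.

We may assume that the images of $p_j$ in $N$ converge to a point $y$. Then $w$ takes values in $T_yN$. Put $p_j'=\exp_{p_j}(\epsilon_jP(p_j)w(0))$. Where $\delta_j$ is less than a fixed small constant, $d(u_j,p_j')\lesssim|u_j-p_j'|$. Elsewhere $d(u_j,p'_j)^2\lesssim\delta_j^4$. Together with (\ref{small4}), this gives
$$\Phi(0,\theta)\le C_1\theta^2\epsilon_j^2+o(\epsilon_j^2)$$
for $u_j$, with $C_1$ independent of $\theta$. This is a contradiction if $C_1\theta\le\frac12$.

\medskip
If $\epsilon_0$ is small, Claim 2 can be iterated at every $z'\in Q_{1/2}$, starting from the radius $\frac12$. So $\Phi(z',s)\le Cs$ for $s\le\frac12$. By Campanato's theorem, $u$ is H\"older continuous in $Q_{1/2}$ with a uniform bound. H\"older continuous weak solutions are smooth, with interior estimates in terms of the H\"older norm and the $L^2_tW^{2,2}_x$ norm \cite[Proposition 6.1]{HHW}. The latter norm is controlled by Claim 1.
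\endpf

\section{Proof of Theorems \ref{T3} and \ref{T4}}

We first show that time slices have no singular blow-ups. Claim 1 below is a smoothed form of the monotonicity formula of \cite{CWY, An}. Its use with an $L^2$ error when $n\le8$ goes back to Moser \cite{Mo}.

\begin{lemma}\label{L5}
Let $u$ be $f$-biharmonic in $B_{2r_0}$, and assume that $n\le8$ or $f=0$. Then
\begin{equation}\label{morrey}
\sup_{0<r\le r_0}r^{4-n}\int_{B_r}|\Delta u|^2\le C\big(r_0,E(u),\|f\|_{L^2}\big),
\end{equation}
\begin{equation}\label{vmo}
\lim_{r\to0}\ \inf_{p\in X}\ \avint_{B_r}d(u,p)=0 .
\end{equation}
\end{lemma}

\pf For $n=4$ this follows from (\ref{quartic}) and the Poincar\'e inequality. Let $n\ge5$.

\medskip
\noindent{\it Claim} 1. (\ref{morrey}) holds, and $\int_{B_{r_0}}|x\cdot\nabla u|^2|x|^{-n}<\infty$.

Let $\zeta$ be the fourth power of a smooth nonincreasing function that equals $1$ on $(-\infty,0]$ and $0$ on $[\log2,\infty)$. Put $s=\log|x|$, $\sigma=\log r$, $\eta=\zeta(s-\sigma)$ and
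$$I(r)=r^{4-n}\int\eta|\Delta u|^2.$$
Write $u'=x\cdot\nabla u=\partial_su$. Test (\ref{sub}) with $v(x)=u(x+\epsilon\eta x)$, change variables, and differentiate at $\epsilon=0$. The result is
$$\frac12\frac{dI}{d\sigma}=r^{4-n}\int\eta f\cdot u'-r^{4-n}\int\Delta u\cdot\big(2\nabla\eta\cdot\nabla u'+u'\Delta\eta\big).$$
Let $k(s)=-e^{(n-4)s}\zeta'(s)\ge0$. Below, $k$ is evaluated at $s-\sigma$, and double integrals are over $\R\times\mathbb S^{n-1}$. The last term above, including its sign, is
$$\iint\big(u''+(n-2)u'+\Delta_Su\big)\cdot\big(2ku''+(k'+2k)u'\big).$$
We integrate by parts, which is justified by approximation in $W^{2,2}$, and find
\begin{equation}\label{mono}
\frac d{d\sigma}\Big(\frac I2+\mathcal J\Big)=2\iint k\big(|u''|^2+|\nabla_Su'|^2+(n-2)|u'|^2\big)+r^{4-n}\int\eta f\cdot u',
\end{equation}
where
$$\mathcal J=-\iint\big(\tfrac12k'+k\big)|u'|^2+\big(\tfrac12k'-k\big)|\nabla_Su|^2 .$$
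Since $|k|+|k'|\lesssim\zeta^{1/2}$, (\ref{quartic}) gives $|\mathcal J|\lesssim I^{1/2}$. Integrating (\ref{mono}) from $r\le r_0/2$ to $r_0$, we obtain
$$I(r)+\int_{B_{r_0}\setminus B_{2r}}\frac{|u'|^2}{|x|^n}\lesssim1+I(r_0)+\int_{B_{2r_0}}\max\{|x|,r\}^{4-n}|f||u'| .$$
On $B_{r_0}\setminus B_{2r}$, the last integral is absorbed by the left side, up to the finite term $C\int|f|^2|x|^{8-n}$. On $B_{2r}$ it is at most $Cr^{4-n/2}\|f\|_{L^2}I(2r)^{1/4}$. Outside $B_{r_0}$ it is bounded. So the left side is at most $C(1+I(2r)^{1/4})$, with $C$ as in (\ref{morrey}). Iteration proves the claim.

\medskip
Now let $r_j\to0$ and $u_j(x)=u(r_jx)$. Then $u_j$ is $f_j$-biharmonic, and
$$\|f_j\|_{L^2(B_\ell)}=r_j^{4-n/2}\|f\|_{L^2(B_{\ell r_j})}\to0\quad\hbox{for each }\ell.$$
By Claim 1, after passing to a subsequence and applying deck transformations, $u_j\rightharpoonup v$ in $W^{2,2}_{\rm loc}(\R^n)$, $\nabla u_j\to\nabla v$ in $L^2_{\rm loc}$, and $d(u_j,v)\to0$ in $L^4_{\rm loc}$. Moreover $x\cdot\nabla v=0$. To prove (\ref{vmo}), it suffices to show that $v$ is constant.

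\medskip
\noindent{\it Claim} 2. $v$ is weakly biharmonic.

We may assume that $(|\Delta u_j|^2+|\Delta v|^2)\,dx$ converges weakly to a measure $\mu$. Let $w\in W^{2,2}_{\rm loc}(\R^n,N)$ have a lift that equals $v$ outside $B_\ell$, where $\mu(\partial B_\ell)=0$. Let $\phi$ equal $0$ on $B_\ell$ and $1$ near $\partial B_{\ell+\epsilon}$. Apply (\ref{sub}) on $B_{\ell+\epsilon}$ to $u_j$ and the competitor $\Gamma(w,u_j,\phi)$. The terms of (\ref{glue}) that contain derivatives of $\phi$ tend to zero in $L^2$. Hence
$$\int_{B_\ell}|\Delta v|^2\le\int_{B_\ell}|\Delta w|^2+C\mu\big(\overline{B_{\ell+\epsilon}}\setminus B_\ell\big).$$
Letting $\epsilon\to0$ shows that $v$ is locally minimizing, which proves the claim.

\medskip
Write $v(x)=\psi(x/|x|)$ with $\psi\in W^{2,2}(\mathbb S^{n-1},N)$. Test the equation of $v$ with $\chi(|x|)V(x/|x|)$, where $\chi\in C_0^\infty(0,\infty)$ and $V$ is a bounded $W^{2,2}$ section of $\psi^*TN$. This shows that $\psi$ is a critical point of
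$$\mathcal F(\psi)=\int_{\mathbb S^{n-1}}|\Delta_S\psi|^2+2(n-4)|\nabla_S\psi|^2 .$$
Both terms of $\mathcal F$ are convex along $\exp_\psi(sV)$. For the first, this follows from Lemma \ref{L1} and approximation, as in (\ref{bdd}). For the second, it follows from $\mathrm{tr}\,G''\ge0$. Hence $\mathcal F(\psi)\le\mathcal F(\exp_\psi V)$ for all such $V$. The sphere is simply connected, so by Lemma \ref{L2}(ii) we can choose $V^k$ such that $\exp_\psi V^k$ converges in $W^{2,2}$ to a constant map. Thus $\mathcal F(\psi)=0$, and $v$ is constant.
\endpf

For a weak solution put $\beta(z,r)=r^{-n}\int_{Q_r(z)}|\partial_tu|$. For any two times $t,t'$ in the time interval of $Q_r(z)$,
\begin{equation}\label{time}
\avint_{B_r(x)}d(u(t),u(t'))\lesssim\beta(z,r).
\end{equation}

\noindent{\bf Proof of Theorem \ref{T3}}. First let $n\le8$, and fix $z_0=(x_0,t_0)\in\Omega\times(0,\infty)$. By H\"older's inequality and (\ref{bounds}),
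$$\beta(z_0,r)\lesssim r^{2-n/4}\|\partial_tu\|_{L^2(t_0-r^4,\,t_0+r^4;\,L^4)}\to0\quad\hbox{as }r\to0 .$$
By (\ref{slice}), Lemma \ref{L5} applies to all slices near $t_0$, with a uniform constant in (\ref{morrey}). By (\ref{vmo}) for $u(t_0)$ and by (\ref{time}), there are points $p_r\in X$ with
$$\sup_{|t-t_0|<r^4}\ \avint_{B_r(x_0)}d(u(t),p_r)\to0 .$$
After rescaling to the unit ball, the functions $d(u(t),p_r)$ are bounded in $W^{1,4}$, by (\ref{morrey}) and (\ref{quartic}). They therefore tend to zero in $L^4$, uniformly in $t$. So $\Phi(z_0,r)\to0$, and $u$ is smooth near $z_0$ by Proposition \ref{P4}.

Now let $n$ be arbitrary, and let $\Sigma$ be the set of points near which $u$ is not smooth. Fix $Q_r(z)$, and put $\alpha(t)=(r^{4-n}\int_{B_r(x)}|\nabla u(t)|^4)^{1/4}$. Choose $t'$ such that $\alpha(t')^4$ is at most the time average of $\alpha^4$. By the Poincar\'e inequality, there is $p\in X$ such that the mean of $d(u(t'),p)$ over $B_r(x)$ is at most $C\alpha(t')$. By (\ref{time}) and the Poincar\'e inequality for the function $d(u(t),p)$,
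$$\Big(\avint_{B_r(x)}d(u(t),p)^4\Big)^{1/4}\lesssim\alpha(t)+\alpha(t')+\beta(z,r).$$
Taking the $L^4$ average in $t$ and using (\ref{quartic}), we get
$$\Big(\avint_{Q_r(z)}d(u,p)^4\Big)^{1/4}\lesssim\Big(r^{-n}\int_{Q_r(z)}|\Delta u|^2\Big)^{1/4}+\Big(r^{4-n}\int_{Q_r(z)}|\partial_tu|^2\Big)^{1/2}.$$
By Proposition \ref{P4}, every $z\in\Sigma$ therefore satisfies
$$\limsup_{r\to0}\ r^{-n}\int_{Q_r(z)}|\Delta u|^2+|\partial_tu|^2>0.$$
The integrand is locally integrable, so Vitali's covering lemma gives $\mathcal P^n(\Sigma)=0$.
\endpf

\noindent{\bf Proof of Theorem \ref{T4}}. A weakly biharmonic map is a time independent solution of (\ref{weak}). For it $\beta=0$, and Lemma \ref{L5} applies with $f=0$ in every dimension. The first part of the preceding proof then gives smoothness.

A minimizer of $E$ in $\CC(u_0)$ exists by the direct method, and it is weakly biharmonic. By (\ref{sub}), any weakly biharmonic map in $\CC(u_0)$ is the unique minimizer.
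\endpf

\noindent{\bf Proof of Corollary \ref{C5}}. Applying (\ref{contr}) to $u$ and $u_\infty$ shows that $\|d(u(t),u_\infty)\|_{L^2}$ decays exponentially. By (\ref{sub}) and (\ref{slice}),
$$0\le E(u(t))-E(u_\infty)\le C\big(E(u_0)/t\big)^{1/2}\|d(u(t),u_\infty)\|_{L^2}\to0.$$
Weak convergence and convergence of the energy give strong convergence in $W^{2,2}(\Omega)$.

The functions $d(u(t),u_\infty)$ are bounded in $W^{1,4}$, so they tend to zero in $L^4$. Since $u_\infty$ is smooth, there are $r,T>0$ such that $\Phi((x,t),r)<\epsilon_0$ for all $x\in\Omega'$ and $t>T$. Proposition \ref{P4} gives smoothness and uniform $C^m$ bounds, and hence convergence in $C^m(\Omega')$.
\endpf

\section{Appendix: Isotropic embeddings}

We prove Theorem \ref{T1}(i). The sign of the curvature plays no role here. We use the Nash--Moser theorem in the following form \cite[Part III, Theorem 1.1.3]{Ham}. A smooth tame map between tame Fr\'echet spaces is locally surjective if its derivative has a smooth tame family of right inverses. Nonlinear differential operators on a closed manifold are smooth tame maps.

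We identify symmetric tensors on $N$ with homogeneous polynomials on $TN$. A prime denotes differentiation along the geodesic flow of $h$. For $F:N\to\R^\ell$ we then have $F'=dF(v)$, $F''=D^2F(v,v)$, and so on. Put
$$\mathcal T(F)=\big(|F'|^2,\,|F''|^2\big).$$
This operator is additive under direct sums of maps. If $F$ is isometric, then $F''=A(v,v)$. So we need an embedding with $\mathcal T=(h,K^2h^2)$.

Call $F$ {\it $4$-free} if, at each $y\in N$, the linear map $\xi\mapsto(\xi\cdot F',\xi\cdot F'',\xi\cdot F''',\xi\cdot F'''')$ from $\R^\ell$ to $\bigoplus_{j=1}^4S^jT_y^*N$ is onto. This is an open condition. The map whose components are all monomials of degree at most $4$ in the coordinates of any embedding of $N$ is $4$-free.

\begin{lemma}\label{L6}
If $F_0$ is $4$-free, then the image of $\mathcal T$ contains a $C^\infty$ neighborhood of $\mathcal T(F_0)$.
\end{lemma}

\pf The derivative of $\mathcal T$ at $F$ is $\xi\mapsto(2F'\cdot\xi',\,2F''\cdot\xi'')$. Let $F$ be $4$-free, and let $\alpha,\beta$ be symmetric forms of degrees $2$ and $4$. Let $\xi$ be the pointwise solution of least norm of
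$$\xi\cdot F'=0,\qquad\xi\cdot F''=-\tfrac12\alpha,\qquad\xi\cdot F'''=0,\qquad\xi\cdot F''''=\tfrac12(\beta+\alpha'').$$
Differentiating the first equation gives $2\xi'\cdot F'=\alpha$. Differentiating the third gives $\xi'\cdot F'''=-\xi\cdot F''''$. Differentiating the second twice then gives $\xi''\cdot F''-\xi\cdot F''''=-\frac12\alpha''$, that is, $2\xi''\cdot F''=\beta$. So $\xi$ defines a right inverse, which is a differential operator in $(F,\alpha,\beta)$. The Nash--Moser theorem applies.
\endpf

\noindent{\bf Proof of Theorem \ref{T1}(i)}. Choose a $4$-free map $F_0$, scaled so that $h-|F_0'|^2$ is positive definite. By Nash's theorem \cite{Na}, there is a smooth embedding $F_1$ with $|F_1'|^2=h-|F_0'|^2$. Then $F=(F_0,F_1):N\to\R^\ell$ is isometric.

The form $|w|^4$ on $\R^\ell$ is a positive multiple of the average of $(e\cdot w)^4$ over unit vectors $e$. It therefore lies in the interior of the convex cone generated by these fourth powers. So there are finitely many vectors $e_j$ such that the forms $(e_j\cdot w)^4$ span all quartic forms, and $|w|^4=\sum c_j(e_j\cdot w)^4$ with every $c_j>0$.

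Put $f_j=e_j\cdot F$. Then $h^2=\sum c_j(f_j')^4$, and $|F''|^2=\sum b_j(f_j')^4$ for some smooth functions $b_j$. For all large $K$, the functions $a_j=(K^2c_j-b_j)^{1/2}$ are smooth, and
$$\Psi:=K^2h^2-|F''|^2=\sum a_j^2(f_j')^4 .$$
Consider the spirals $S_\lambda=(\lambda^{-2}a_je^{i\lambda f_j})_j$. A direct computation gives
$$|S_\lambda'|^2=\sum\lambda^{-2}a_j^2(f_j')^2+\lambda^{-4}(a_j')^2,$$
$$|S_\lambda''|^2=\sum\big(a_j(f_j')^2-\lambda^{-2}a_j''\big)^2+\lambda^{-2}\big(2a_j'f_j'+a_jf_j''\big)^2 .$$
Thus $\mathcal T(S_\lambda)\to(0,\Psi)$ in $C^\infty$ as $\lambda\to\infty$. For large $\lambda$, Lemma \ref{L6} gives a smooth map $\widetilde F_0$ with
$$\mathcal T(\widetilde F_0)=\mathcal T(F_0)+(0,\Psi)-\mathcal T(S_\lambda).$$
The map $(\widetilde F_0,F_1,S_\lambda)$ is an embedding because $F_1$ is, and its image under $\mathcal T$ is $(h,K^2h^2)$. Increasing $K_0$ if necessary completes the proof.
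\endpf

\end{document}
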